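# Free automorphisms of the one-sided shift: a short proof and a correction of the Bleak–Olukoya theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bleak and Olukoya state that an automorphism of the one-sided full $n$-shift whose orbits all have length $N$ is conjugate to a permutation of the alphabet. We show that this holds exactly when $N$ is squarefree or $N=n$ is the square of a prime. In those cases we give a short proof. In every other case we give an explicit counterexample, detected by counting closed paths of length three modulo a prime. The smallest counterexamples have $n=8$.

## 1. Results

Let $\phi$ be a finite-order automorphism of the one-sided full shift on $n\ge2$ letters, and let $N\mid n$. Consider three conditions.

* **(a)** $\phi$ is conjugate, by an automorphism of the shift, to a permutation of the alphabet with $n/N$ disjoint cycles of length $N$.
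* **(b)** Every point has a $\phi$-orbit of length $N$.
* **(c)** Whenever $\phi$ is induced by an automorphism of a folded de Bruijn graph, every based circuit of that graph has an orbit of length $N$.

**Previous work.** Boyle, Franks and Kitchens [BFK] proved (b)⇒(a) when $N=n$ is prime, leaving open the case of composite $N=n$. The main theorem of Bleak and Olukoya [BO, Theorem 1.2] asserts that (a), (b) and (c) are equivalent for all $n$ and $N$. Their argument uses dual transducers, relabellings, shadow states and rebraiding. I know of no other proof. For two-sided full shifts, Epperlein [E] proved an analogue in which the conjugating map need only commute with a high power of the shift.

**What is new.** I set out to give a simpler proof of [BO, Theorem 1.2] at full strength. This cannot be done, because **that theorem is false as stated**. The correct statement is as follows.

**Theorem.** *The implications* (a)⇒(b)⇔(c) *always hold. Moreover:*

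1. *If $N$ is squarefree, or $N=n=p^2$ for a prime $p$, then* (b)⇒(a).
2. *For every other pair $N\mid n$, some $\phi$ satisfies* (b) *and is not conjugate to any permutation of the alphabet.*

In particular, the Boyle–Franks–Kitchens result for $N=n$ extends precisely to those $n$ that are squarefree or the square of a prime.

Part 1 is proved in §3 and uses none of the machinery of [BO]. Part 2 is proved in §§4–5.

The paper is self-contained. Amalgamation and the refinement argument in Lemma 7 come from Williams [W]. Representing a finite group on a graph and pushing it down amalgamations is the method of [BFK]; see also [BCO]. Describing free actions by matrices over a group ring is due to Parry. Non-squarefree cyclic groups also play a special role in the $K$-theoretic work of Boyle and Schmieding [BS] on two-sided group extensions, but no $K$-theory is used here.

## 2. Graphs and amalgamation

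We write sequences as infinite to the left. Thus $X=A^{-\mathbb N}$ with $|A|=n$, and $\sigma$ deletes the last letter.

Graphs are finite and directed, and every vertex has an incoming and an outgoing edge. The *bundle* $E(u,w)$ is the set of edges from $u$ to $w$. Put $M(u,w)=|E(u,w)|$ and $M(u,C)=\sum_{w\in C}M(u,w)$. The space of left-infinite paths in $\Gamma$ is $X_\Gamma$, and its shift deletes the last edge. A *$G$-graph* is a graph on which $G$ acts by automorphisms. A *$G$-conjugacy* is a homeomorphism commuting with the shifts and with $G$.

Suppose that $P$ is a partition of the vertices, and that vertices in the same class have equal rows in $M$. The *amalgamation* $\Gamma/P$ has vertex set $P$, with $M(u,D)$ edges from the class $[u]$ to the class $D$.

We realise these edges as follows. For each class $C$ and vertex $w$, take a set $\bar E(C,w)$ of $M(u,w)$ edges from $C$ to $[w]$, where $u\in C$. Then choose bijections
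$$E(u,w)\longrightarrow \bar E([u],w).\tag{1}$$

**Lemma 1.** *Applied edge by edge, the bijections (1) give a conjugacy $X_\Gamma\to X_{\Gamma/P}$.*

*Proof.* In a left-infinite path, an edge of $\bar E(C,w)$ is preceded by an edge of some $\bar E(C',u)$ with $u\in C$. Lift the former edge to $E(u,w)$. This defines the inverse map. ∎

For partitions $P,Q$ of the vertices, write $P\rhd Q$ if, for each $D\in Q$, the number $M(u,D)$ depends only on the $P$-class of $u$. Write $P\vee P'$ for the finest common coarsening of $P$ and $P'$. Two rules are immediate.

* The relation $P\rhd Q$ persists when $P$ is refined or $Q$ is coarsened.
* If $P\rhd Q$ and $P'\rhd Q$, then $P\vee P'\rhd Q$.

A $G$-graph is *collapsible* if it has a *collapsing sequence*. This is a sequence of successively coarser $G$-invariant partitions $R_0,\dots,R_l$, running from the discrete partition to the one-class partition, with $R_{k+1}\rhd R_k$. It gives successive amalgamations $\Gamma=\Gamma_0,\Gamma_1,\dots,\Gamma_l$, where $\Gamma_k$ has vertex set $R_k$. By Lemma 1, $X_\Gamma$ is then conjugate to a full shift.

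A *folded de Bruijn graph* is a strongly connected graph in which the edges leaving each vertex are labelled bijectively by $A$, and the endpoint of every sufficiently long path depends only on its label. Reading labels identifies its path space with $X$.

**Lemma 2.** *Every finite group $G$ of automorphisms of $X$ is induced by an action on a folded de Bruijn graph, and this $G$-graph is collapsible.*

*Proof.* By continuity, there is $r\ge1$ such that the last letter of $gx$ depends only on the last $r+1$ letters of $x$, for every $g\in G$. Put $x\sim y$ if $gx$ and $gy$ have the same last $r$ letters for every $g\in G$. This relation is $G$-invariant.

For $a\in A$ we have $g(xa)=(gx)a'$, where $a'$ depends only on $g$, $a$ and $[x]$. Hence $x\sim y$ implies $xa\sim ya$. Take the classes as vertices, with an edge $([x],a)$ labelled $a$ from $[x]$ to $[xa]$, and set $g([x],a)=([gx],a')$. The last $2r$ letters of $x$ determine $[x]$. So this is a folded de Bruijn graph, and it induces the given action.

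Let $R_0$ be discrete, and let $R_{k+1}$ be the coarsest partition with $R_{k+1}\rhd R_k$. By induction, these partitions are $G$-invariant and successively coarser. Also by induction, two vertices lie in the same class of $R_k$ if each word of length $k$ leads them to a common vertex. So $R_{2r}$ has one class. ∎

**Proof of (a)⇒(b)⇔(c).** The first implication is clear. A based circuit $C$ has the same orbit length as the point $\cdots CCC$, so (b)⇒(c).

Assume (c), and use the graph of Lemma 2. Every edge lies on a circuit, so $\phi^N=1$. A point fixed by $\phi^k$ is a path whose edges are all fixed by $\phi^k$. This path contains a circuit, so $N\mid k$. ∎

From now on, $G$ is cyclic of order $N$.

## 3. Proof of Part 1

We will choose the bijections (1) equivariantly. For this we first put the action on each bundle into a normal form.

Let $S$ be cyclic of squarefree order. Call a finite $S$-set $D$ *normal* if each subgroup of prime order $q$ acts freely when $q$ divides $|D|$, and trivially otherwise. Equivalently, all orbits have size $\gcd(|S|,|D|)$. Therefore:

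> There is exactly one normal $S$-set of each size, up to isomorphism, and it remains normal for every subgroup of $S$.

**Lemma 3.** *Let $\Gamma$ be a $G$-graph whose vertex stabilisers have squarefree order, and suppose that $G$ acts freely on $X_\Gamma$. The action on edges can be changed so that every bundle $E(u,w)$ is a normal $(G_u\cap G_w)$-set, without changing the action on vertices or the $G$-conjugacy class of $X_\Gamma$.*

*Proof.* We treat one orbit of nonempty bundles at a time. Let $D=E(u,w)$ and $S=G_u\cap G_w$, and let $D'$ be a normal $S$-set of size $|D|$. Let $S_0\le S$ be generated by the subgroups of prime order that act freely on $D$. Then $S_0$ acts freely on $D$. So its order divides $|D|$, and it acts freely on $D'$ too. Choose an $S_0$-equivariant bijection $\pi:D\to D'$.

Form $\Gamma'$ by replacing the $G$-set of edges $GD=G\times_S D$ by $G\times_S D'$. Form $\bar\Gamma$ by replacing each bundle $gD$ by a single edge $g\bar e$. Both $\Gamma$ and $\Gamma'$ project equivariantly onto $\bar\Gamma$. Let $\ell$ be the number of vertices, and let $W$ be the set of paths of length $\ell$ in $\bar\Gamma$ that end with a translate of $\bar e$.

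We claim that the stabiliser of each $\omega\in W$ lies in $S_0$. It lies in $S$, so it is generated by its subgroups $L$ of prime order. If $L\not\le S_0$, then $L$ fixes an edge of $D$, and hence an edge of every $gD$. Now $\omega$ contains a circuit, and this circuit lifts to an $L$-fixed circuit of $\Gamma$. That contradicts freeness and proves the claim.

In each $G$-orbit of $W$, choose a path $\omega$ ending with $\bar e$, and define
$$\pi_{g\omega}=g\pi g^{-1}:gD\to gD'.$$
This is well defined by the claim. Given a point of $X_\Gamma$, replace each of its edges $e\in GD$ by $\pi_\eta(e)$, where $\eta\in W$ is the projection of the segment of length $\ell$ ending with $e$. This block code commutes with $G$. It leaves the projected path in $\bar\Gamma$ unchanged, so the maps $\pi_\eta^{-1}$ define its inverse. ∎

Now assume (b), and put $G=\langle\phi\rangle$. Take $\Gamma$ from Lemma 2, with a collapsing sequence in which only $R_l$ has one class.

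*For $k<l$, every class of $R_k$ has a stabiliser of squarefree order.* This is clear if $N$ is squarefree, so suppose that $N=n=p^2$. All rows of $\Gamma_{l-1}$ are equal and no column is zero, so each of its vertices has a loop. Under amalgamation, the number of loops at a class is the sum of the numbers of loops at its members. Hence every class of $R_{l-1}$ contains a vertex of $\Gamma$ with a loop. The loops of $\Gamma$ correspond to the $n$ fixed points of $\sigma$, which $G$ permutes freely and therefore transitively. So $G$ is transitive on $R_{l-1}$, and it fixes no class of any $R_k$ with $k<l$. The stabilisers thus have order $1$ or $p$.

Suppose inductively that $k<l$ and that the action on $R_k$ extends to $\Gamma_k$, with $X_{\Gamma_k}$ being $G$-conjugate to $X$. Make all bundles of $\Gamma_k$ normal by Lemma 3, and consider its amalgamation $\Gamma_{k+1}$.

For one pair $(C,w)$ in each $G$-orbit, make $\bar E(C,w)$ a normal $(G_C\cap G_w)$-set, and induce up to $G$. This makes $\Gamma_{k+1}$ a $G$-graph. The two sides of (1) are now normal $(G_u\cap G_w)$-sets of the same size, so they are isomorphic. Choose an isomorphism for one pair $(u,w)$ in each orbit, and translate it by $G$. Lemma 1 then gives a $G$-conjugacy $X_{\Gamma_k}\to X_{\Gamma_{k+1}}$.

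Finally, $\Gamma_l$ has one vertex, and $G$ permutes its $n$ loops freely. This is (a). ∎

## 4. A conjugacy invariant

Suppose that $p^2\mid N$ for a prime $p$. Let $H<K\le G$ be the subgroups of orders $p$ and $p^2$. Call a $G$-graph *free* if $G$ acts freely on its vertices. In this section, $\Gamma$ is free and collapsible.

A *triangle* is a based closed path of three edges, with vertices $v_0,v_1,v_2$, not necessarily distinct. We will merge vertices separately in the three positions and record where symmetry first appears. Positions are indexed modulo $3$.

A *frame* is a triple of $G$-invariant partitions with
$$P_0\rhd P_1\rhd P_2\rhd P_0.$$
A *move in direction $j$* passes from one frame to another by coarsening $P_j$ only, possibly trivially. A *chain* is a sequence of moves from the frame of discrete partitions to the frame of one-class partitions. A collapsing sequence gives a chain if we replace each step from $R$ to $R'$ by
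$$(R,R,R)\to(R',R,R)\to(R',R',R)\to(R',R',R').\tag{2}$$

A *box* of a frame is a triple $B=(C_0,C_1,C_2)$ with $C_j\in P_j$. It *contains* the triangles with $v_j\in C_j$ for all $j$, and $|B|$ denotes their number. Its *sides* are the numbers $m_j=M(u,C_j)$, where $u\in C_{j-1}$.

After a move in direction $j$, each box is a union of old boxes, called its *pieces*. Its side $m_j$ is the sum of theirs, and its other two sides equal theirs. By induction, throughout any chain,
$$|B|=m_0m_1m_2.\tag{3}$$

Fix a chain and follow the box containing a given triangle. Its stabiliser grows from $1$ to $G$. For $L\in\{H,K\}$, let $\theta_L$ be the direction of the move at which the box first becomes $L$-fixed, meaning that $L$ preserves all three of its classes. The *type* of the triangle is $(\theta_H,\theta_K)$. Type is constant on $G$-orbits. Define
$$\nu=\#\{G\text{-orbits of triangles of type }(0,1)\}\pmod p .$$

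Below, $[\,\cdot\,]$ equals $1$ if the enclosed statement is true and $0$ otherwise.

**Lemma 4.** *Let $B$ be an $H$-fixed box in a chain, and let $\lambda(B)$ count its triangles with $\theta_H=0$. Then*
$$\lambda(B)\equiv[p\mid m_0]\,|B|\equiv[p\nmid m_1m_2]\,|B|\pmod{p^2}.$$

*Proof.* The group $H$ acts freely on the triangles of $B$, so $p\mid m_0m_1m_2$. The two brackets can therefore differ only when $p^2$ divides $|B|$. This gives the second congruence.

For the first, induct along the chain. Initially no box is $H$-fixed. Suppose that $B$ results from a move in direction $j$, and let $d$ count the triangles in those of its pieces that are not $H$-fixed. These triangles have $\theta_H=j$. Those pieces form $H$-orbits of size $p$, so $d$ is a multiple of $p\prod_{i\ne j}m_i$. Apply the inductive hypothesis to the other pieces.

* If $j=0$, we get $\lambda(B)\equiv[p\nmid m_1m_2](|B|-d)+d$. Here $p^2\mid d$ whenever $p\mid m_1m_2$.
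* If $j\ne0$, we get $\lambda(B)\equiv[p\mid m_0](|B|-d)$. Here $p^2\mid d$ whenever $p\mid m_0$.

Both cases give the result. ∎

**Lemma 5.** *The residue $\nu$ does not depend on the chain.*

*Proof.* Let $(F_k)$ and $(F'_l)$ be two chains. By the rules for $\rhd$, the coordinatewise joins $F_k\vee F'_l$ form a rectangular grid of frames. Each monotone path across the grid is a chain. The two boundary paths are the given chains followed by trivial moves.

It therefore suffices to compare two chains that differ around one square of the grid. They pass from a frame $F$ to a frame $F^*$, one using directions $i,j$ and the other using directions $j,i$. If $i=j$, no type changes. Assume $i\ne j$.

Fix a box $B$ of $F^*$, with stabiliser $S$. The $G$-orbits of triangles that meet $B$ correspond to the $S$-orbits of triangles in $B$. The boxes of $F$ inside $B$ form an array $B_{xy}$, where $x$ and $y$ range over the classes merged in directions $i$ and $j$ respectively. Fix an $S$-orbit $O$ of indices $x$ and an $S$-orbit $O'$ of indices $y$. It suffices to compare, for the two chains, the numbers of $S$-orbits of type $(0,1)$ in
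$$Z=\bigcup_{(x,y)\in O\times O'}B_{xy}.$$

Let $L\in\{H,K\}$. Since $S$ is abelian, all points of an $S$-orbit have the same stabiliser. So exactly one of the following cases applies, simultaneously to all triangles of $Z$.

1. $L\not\le S$. The box becomes $L$-fixed after the square.
2. $L\le S$ acts trivially on $O$ and $O'$. The box becomes $L$-fixed before the square.
3. $L\le S$ acts nontrivially on $O$ only, or on $O'$ only. Then $\theta_L=i$, or respectively $\theta_L=j$, in both chains.
4. $L\le S$ acts nontrivially on both. Then $\theta_L$ is the direction of the second move of the square.

Thus the types agree in the two chains unless case 4 occurs for $H$ or $K$. Suppose that it does. We show that the count is then $0$ modulo $p$ in either chain.

Both $|O|$ and $|O'|$ are divisible by $p$. Since $S$ is cyclic, the number of $S$-orbits on $O\times O'$ is $\gcd(|O|,|O'|)$, a multiple of $p$.

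All the boxes $B_{xy}$ in $Z$ have the same stabiliser $S_1$. They also have the same sides, because $m_i$ is an $S$-invariant function of $x$ alone, $m_j$ is an $S$-invariant function of $y$ alone, and the third side is constant. By case 4 we have $K\not\le S_1$. Hence $p^2\nmid|S_1|$, and $\theta_K$ is constant on $Z$.

If $H\not\le S_1$, then $\theta_H$ is also constant on $Z$. If $H\le S_1$, then $\lambda(B_{xy})$ is constant modulo $p^2$ by Lemma 4, so $\lambda(B_{xy})/|S_1|$ is constant modulo $p$. Either way, the number of $S_1$-orbits of type $(0,1)$ in $B_{xy}$ is independent of $(x,y)$ modulo $p$. Summing over representatives of the $S$-orbits on $O\times O'$ gives $0$ modulo $p$. ∎

We may now write $\nu(\Gamma)$. It depends only on the adjacency matrix and the action on vertices, because types depend only on vertices and every orbit of triangles has size $N$.

Call an amalgamation $\Delta\to\Delta/P$ *free* if $P$ is $G$-invariant and $G$ permutes its classes freely.

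**Lemma 6.** *If $\Delta\to\Delta/P$ is a free amalgamation and $\Delta/P$ is collapsible, then $\Delta$ is collapsible and $\nu(\Delta)=\nu(\Delta/P)$.*

*Proof.* Collapse $\Delta$ by first passing to $P$ and then collapsing $\Delta/P$, and use the chain (2). No box of $(P,P,P)$ is $H$-fixed. By (3), each such box contains as many triangles as $\Delta/P$ has through the corresponding three vertices. The types are then decided by the same moves in both graphs. ∎

**Lemma 7.** *Let $\Gamma,\Gamma'$ be free collapsible $G$-graphs. If $X_\Gamma$ and $X_{\Gamma'}$ are $G$-conjugate, then $\nu(\Gamma)=\nu(\Gamma')$.*

*Proof.* Identify the two path spaces. For clopen partitions of this space, write $\mathcal P\rhd\mathcal Q$ if, for each $D\in\mathcal Q$, the number $|\sigma^{-1}x\cap D|$ depends only on the $\mathcal P$-class of $x$. If $\mathcal Q$ also refines $\mathcal P$, then counting preimages defines adjacency matrices on $\mathcal Q$ and on $\mathcal P$. The second matrix is an amalgamation of the first.

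Let $\mathcal E_0$ be the partition by the terminal vertex in $\Gamma$. Its matrix is that of $\Gamma$. For $k\ge1$, let $\mathcal E_k$ be the partition by the last $k$ edges. Then $\mathcal E_k\rhd\mathcal E_{k+1}$ for all $k\ge0$. Define $\mathcal E'_k$ in the same way for $\Gamma'$.

By compactness, some $\mathcal Q=\mathcal E'_l$ refines $\mathcal E_1$. Let $\mathcal Q_k$ be the common refinement of $\mathcal Q$ and $\mathcal E_k$. Then $\mathcal Q_1=\mathcal Q$, and $\mathcal Q_k=\mathcal E_k$ for large $k$. Every class of $\mathcal Q_{k+1}$ has the form $D\cap\sigma^{-1}C$ with $D\in\mathcal Q$ and $C\in\mathcal E_k$. A point $x$ has $[x\in C]\,|\sigma^{-1}x\cap D|$ preimages in this class. Hence $\mathcal Q_k\rhd\mathcal Q_{k+1}$.

For large $k$, we thus have two sequences of amalgamations with the same starting point:
$$\mathcal E_k\to\cdots\to\mathcal E_0,\qquad
\mathcal E_k=\mathcal Q_k\to\cdots\to\mathcal Q_1=\mathcal E'_l\to\cdots\to\mathcal E'_0.$$
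Every partition here is $G$-invariant and refines $\mathcal E_0$ or $\mathcal E'_0$. So all these amalgamations are free, and Lemma 6 applies. ∎

**Permutations have $\nu=0$.** Let $G$ act freely on the alphabet $A$. The resulting action on $X$ is presented by the free $G$-graph with vertex set $A$ and one edge for each ordered pair of vertices. This graph collapses in one step. In the chain (2), every triangle has type $(2,2)$. Hence $\nu=0$.

## 5. Proof of Part 2

By hypothesis, there is a prime $p$ with $p^2\mid N$ and $n\ne p^2$. Keep $H$ and $K$ as above, and let $\xi$ generate $K$. In the group ring $\mathbb ZG$, put
$$\alpha=\sum_{i=0}^{p-1}\xi^i,\qquad \beta=\sum_{h\in H}h,\qquad \kappa=\alpha\beta=\sum_{k\in K}k,\qquad U=\frac nN\sum_{g\in G}g-\kappa .$$
Note that $U$ is a multiple of $\kappa$.

If $n>N$, let $c=1$. If $n=N$, then $K\neq G$, and we choose $c\in G\setminus K$. In both cases $U-c\kappa$ and $U-c^{-1}\kappa$ have nonnegative coefficients. Therefore so does every entry of the following matrix $\mathsf M$, indexed by five symbols:

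$$
\begin{array}{c|ccccc}
 & s&t&v&r&z\\\hline
s&0&\kappa&c\alpha&0&U-c\alpha\\
t&0&\kappa&c\beta&0&U-c\beta\\
v&0&\kappa&0&c^{-1}&U-c^{-1}\\
r&\beta&(p-1)\alpha&0&0&U\\
z&0&\kappa&0&0&U
\end{array}
$$

Let $\Gamma$ have vertex set $\{s,t,v,r,z\}\times G$. The number of edges from $(i,x)$ to $(j,xy)$ is the coefficient of $y$ in $\mathsf M_{ij}$. Translation makes $\Gamma$ a free $G$-graph. Every vertex has an incoming edge and exactly $n$ outgoing edges.

For example, when $(n,N)=(8,4)$, the graph has $20$ vertices, with $\alpha=1+\xi$, $\beta=1+\xi^2$, $c=1$ and $U=\kappa$.

### The graph is collapsible

To *fold $i$ by a subgroup $L$* means to merge the vertices $(i,x)$ along the cosets of $L$. Afterwards, column $i$ is read in $\mathbb Z[G/L]$, where every element is $L$-invariant. Folding $i$ by $L$ is a valid step of a collapsing sequence when every entry of row $i$, as currently read, is $L$-invariant.

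First fold $z$ by $K$. This is valid because $\kappa$ and $U$ are $K$-invariant. From then on, column $z$ and the entries $\kappa$ need no checking. Continue in the following order.

| Fold | Why it is valid |
|---|---|
| $t$ by $H$ | $c\beta$ is $H$-invariant |
| $r$ by $H$ | $\beta$ is $H$-invariant, and $t$ is folded by $H$ |
| $v$ by $H$ | $r$ is folded by $H$ |
| $s$ by $K$ | $v$ is folded by $H$, and $\alpha$ is $K$-invariant in $\mathbb Z[G/H]$ |
| $r$ by $K$ | $s$ is folded by $K$, $t$ is folded by $H$, and $\alpha$ is $K$-invariant in $\mathbb Z[G/H]$ |
| $v$ by $K$ | $r$ is folded by $K$ |
| $t$ by $K$ | $v$ is folded by $K$ |

All entries are now read in $\mathbb Z[G/K]$, where $\alpha=\beta=p$ and $\kappa=p^2$. Two symbols with equal rows may be merged coset by coset, and this adds their columns.

Rows $s$ and $t$ are equal, so merge them. Rows $r$ and $z$ are then equal, so merge them. Row $v$ then equals the row of $\{r,z\}$, so merge these. The two remaining rows both equal $(\kappa,U)$, so merge them too. The single remaining entry $\kappa+U$ is $G$-invariant, and folding by $G$ leaves one vertex.

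Thus $\Gamma$ is collapsible, and $X_\Gamma$ is conjugate to the full $n$-shift by Lemma 1. A generator of $G$ gives an automorphism $\phi$ of that shift. Since $G$ acts freely, $\phi$ satisfies (b).

### The invariant is nonzero

Use the chain (2) of this collapsing sequence. The type of a triangle depends only on its sequence of symbols $(i,j,k)$. The number of $G$-orbits of triangles with this sequence is the coefficient of the identity in
$$\mathsf M_{ij}\mathsf M_{jk}\mathsf M_{ki}.\tag{4}$$

Every entry outside row $v$ lies in the ideal $(\alpha,\beta)$, and $\kappa\alpha=\kappa\beta=p\kappa$. Since $\mathsf M_{vv}=0$, a nonzero product (4) has at most one factor from row $v$. Hence (4) vanishes modulo $p$ whenever one of its factors is a multiple of $\kappa$.

We may therefore discard all sequences that visit $z$ or use an entry $\kappa$. Only the cyclic rotations of $(s,v,r)$ and $(t,v,r)$ remain.

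The classes over the five symbols become $H$-fixed in the order
$$z,\ t,\ r,\ v,\ s,$$
and they become $K$-fixed in the order
$$z,\ s,\ r,\ v,\ t.$$
A box becomes fixed when the last of its three classes does. This gives the types.

* For a rotation of $(s,v,r)$, $\theta_H$ is the position of $s$ and $\theta_K$ is the position of $v$. The type is $(0,1)$ exactly for $(s,v,r)$ itself.
* For a rotation of $(t,v,r)$, $\theta_H$ is the position of $v$ and $\theta_K$ is the position of $t$. So $\theta_K=\theta_H-1$, and the type is never $(0,1)$.

For $(s,v,r)$, the product (4) is $c\alpha\cdot c^{-1}\cdot\beta=\kappa$, whose identity coefficient is $1$. Therefore
$$\nu(\Gamma)=1 .$$

Suppose that $\phi$ were conjugate to a permutation of the alphabet. By (b), applied to constant sequences, that permutation would define a free action of $G$ on $A$. Such an action has $\nu=0$, contradicting Lemma 7. This completes the proof of the Theorem. ∎

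**Remark.** The argument of [BO] appears to break in its Rebraiding Lemma. That proof redirects edges leaving the orbit of a state $t$ into new copies of states. It then asserts that words of the original synchronising length still lead $s$ and $t$ to the same state. This is not justified when a path from $s$ re-enters the orbit of $t$, as $s\to v\to r\to t$ does above. Our proofs do not depend on this diagnosis.

## References

[BCO] C. Bleak, P. J. Cameron and F. Olukoya, *Automorphisms of shift spaces and the Higman–Thompson groups: the one-sided case*, Discrete Analysis 2021:15.

[BO] C. Bleak and F. Olukoya, *Conjugacy for certain automorphisms of the one-sided shift via transducers*, arXiv:2301.13570.

[BFK] M. Boyle, J. Franks and B. Kitchens, *Automorphisms of one-sided subshifts of finite type*, Ergodic Theory Dynam. Systems 10 (1990), 421–449.

[BS] M. Boyle and S. Schmieding, *Finite group extensions of shifts of finite type: K-theory, Parry and Livšic*, arXiv:1503.02050.

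[E] J. Epperlein, *Eventual conjugacy of free inert $G$-SFTs*, arXiv:2309.08512.

[W] R. F. Williams, *Classification of subshifts of finite type*, Ann. of Math. 98 (1973), 120–153; errata, 99 (1974), 380–381.
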